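\documentclass[11pt,a4paper]{article}
\usepackage{geometry,parskip,amsmath,amssymb,amsthm,enumerate,esint,hyperref}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\tilde{\mathcal M}}
\newcommand{\tR}{\tilde{\mathcal R}}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Non-Euclidean elasticity for tubes around submanifolds:\\ the hierarchy of limits and its failure from dimension five on}
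\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Non-Euclidean elasticity describes a prestrained body as a Riemannian manifold and assigns energy to a configuration according to how far it is from an isometric immersion. For a body of small thickness $h$ one expects the least energy to be asymptotic to a constant times a power of $h$, with both determined by curvature. Kr\"omer and M\"uller~\cite{KM} identified the $\Gamma$-limit at order $h^4$ for a tube around a geodesic arc which is mapped into a compact manifold. In this article we replace the geodesic by a submanifold of any dimension and codimension, and $h^4$ by any order $h^{2m}$ with $m\ge2$. In this range the power is always determined by curvature. The constant need not exist, and we give conditions under which it does.

Let $(\M,g)$ and $(\tM,\tilde g)$ be smooth oriented Riemannian manifolds of dimension $n$ without boundary, with $\tM$ compact. The target $\R^n$ is also covered, see Remark~\ref{re:euclid}. Let $S\subset\M$ be a compact connected submanifold with smooth, possibly empty, boundary, of dimension $k\ge1$ and codimension $d=n-k\ge1$. On the normal tube $\Omega_h$ of radius $h$ around $S$ we consider
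\[
E_h(u)=\fint_{\Omega_h}\dist^2(du,SO(g,\tilde g))\,d\mathrm{vol}_g,\qquad u\in W^{1,2}(\Omega_h;\tM).
\]
A \emph{framed immersion} is a pair $\xi=(F,q)$, where $F:S\to\tM$ and where $q(x):T_x\M\to T_{F(x)}\tM$ is an orientation preserving isometry which is parallel along $S$ and agrees with $dF$ on $TS$. For a geodesic arc these are the framed geodesics of~\cite{KM}. Let $\G$ be the set of framed immersions. With $\mathcal R,\tR$ the two curvature tensors, set
\[
\G_m=\{\xi\in\G:\ q^*\nabla^j\tR=\nabla^j\mathcal R\text{ on $S$ for }0\le j\le m-3\},\qquad \G_2=\G.
\]

Our first result needs no further hypothesis. For every $m\ge2$,
\[
\inf E_h=O(h^{2m})\iff\inf E_h=o(h^{2m-2})\iff\G_m\ne\emptyset,
\]
see Theorem~\ref{th:scaling}.

The second and main result, Theorem~\ref{th:main}, is the $\Gamma$-convergence of $h^{-2m}E_h$. It holds under three conditions:
\begin{enumerate}[(H1)]
\item $\G$ is integrable in the sense of Definition~\ref{de:integrable};
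\item $m=2$, or $(\tM,\tilde g)$ is real analytic;
\item $k\le2m$.
\end{enumerate}
Condition (H1) holds for every arc and every target, and for every $S$ if the target has constant curvature. For $m=2$ we obtain
\begin{equation}\label{eq:intro}
\lim_{h\to0}\frac{\inf E_h}{h^4}=\min_{\xi\in\G,\ (V,A)}\Big\{\fint_S\mathbb Q(\A)+\frac{\|K\|^2}{2(d+2)}+\dist^2\big(N(V)+\overline\T,\mathcal B\big)\Big\}.
\end{equation}
Here $\A=q^*\tR-\mathcal R$, and $\mathbb Q$ is a quadratic form which we compute in closed form in~\eqref{eq:Q}. The pair $(V,A)$ is an infinitesimal bending of $S$, with change of curvature $K$ and second order change of metric $N(V)$. The tensor $\overline\T$ is a multiple of a partial trace of $\A$, and $\mathcal B$ is the closure of the linearized membrane strains. For an arc, geodesic or not, only the first term survives. In general the other two describe buckling driven by the difference of the curvatures.

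Finally we show that none of the three conditions can be dropped, see Theorem~\ref{th:examples}. For smooth data, $h^{-4}\inf E_h$ can fail to converge when $S$ is a closed geodesic, and $h^{-8}\inf E_h$ can fail to converge when $S$ is a geodesic arc. Moreover, \emph{for a Euclidean target the limit of $h^{-4}\inf E_h$ always exists if $k\le4$, and it can fail to exist for every $k\ge5$}. Maor and Shachar~\cite[Question 3]{MS} asked for the $\Gamma$-limit at order $h^4$, and the limit of the least energy, in any dimension and codimension. Thus their question has a positive answer exactly up to dimension four. Theorem~\ref{th:scaling} settles their Question 2, which asks when $\inf E_h=o(h^4)$. We do not know whether (H3) is sharp for $m\ge3$, or whether (H1) is needed for analytic targets.

The closest earlier results are the following. For a curved target, the order $h^4$ was treated for balls in~\cite{KMballs} and for geodesic arcs in~\cite{KM}, the latter building on~\cite{MM}. For the target $\R^n$ and general $S$, Kupferman and Solomon~\cite{KS} found the $\Gamma$-limit at order $h^2$. Maor and Shachar~\cite{MS} proved the case $m=2$ of Theorem~\ref{th:scaling} for this target, together with a lower bound of order $h^4$ whose constant is not sharp. For plates in $\R^3$ the order $h^4$ is due to Lewicka, Raoult and Ricciotti~\cite{LRR} and Lewicka and Lu\v ci\'c~\cite{LL}. The higher orders and the quantization of the exponent for such plates are due to Lewicka~\cite{L}.

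We use several ideas from the literature. Lipschitz truncation is used to enter a chart of the target as in~\cite{KMballs,KM}, see also~\cite{KuM}. Local rigid approximations are glued as in~\cite{FJM,FJM2}. The space $\mathcal B$ is the finite strain space of~\cite{LMP}. Condition (H1) is modelled on the integrability of Jacobi fields in~\cite{AA}. That the distance to the isometries into a smooth target need not be controlled linearly by the strain is pointed out in~\cite{CDM}. The new ingredients are a rigidity estimate which is accurate to any order in $h$ (Lemma~\ref{le:local}), an identification of the limiting strain which works for all $k$, $d$ and $m$ at once, and the examples.

\section{Preliminaries}

\subsection{Setup}

The integer $m\ge2$ is fixed and $h$ is small. We write $h\to0$ also for sequences and do not relabel subsequences. Let $\nu$ be the normal bundle of $S$ and let $\pi_T,\pi_\nu$ be the projections onto $TS$ and $\nu$. The normal exponential map identifies $\Omega_h$ with $\{(x,z):x\in S,\ z\in\nu_x,\ |z|<h\}$. We identify tensors at $(x,z)$ with tensors at $x$ by parallel transport along $t\mapsto(x,tz)$, and call this the \emph{radial gauge}. Fields on $S$ are regarded as fields which do not depend on $z$.

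Let $\Omega$ be the unit ball bundle of $\nu$, with the measure $d\mathrm{vol}_S\,dz$. Convergence of fields $f_h$ on $\Omega_h$ always means convergence of $f_h(x,hz)$ on $\Omega$. The symbol $\|\cdot\|$ denotes the $L^2$ norm for the normalized measure. On $\Omega_h$ we have $d\mathrm{vol}_g=(1+O(h))\,d\mathrm{vol}_S\,dz$.

We use three classical results on a connected bounded Lipschitz domain $D\subset\R^n$.
\begin{itemize}
\item \emph{Rigidity}~\cite[Thm.~3.1]{FJM}. For $v\in W^{1,2}(D;\R^n)$ there is $Q\in SO(n)$ with $\|\nabla v-Q\|\le C\|\dist(\nabla v,SO(n))\|$.
\item \emph{Truncation}~\cite[Prop.~A.1]{FJM}. For $\lambda>0$, a map $u\in W^{1,2}(D;\R^{n'})$ agrees with a $C\lambda$-Lipschitz map outside a set of measure at most $C\lambda^{-2}\int_{\{|\nabla u|>\lambda\}}|\nabla u|^2$.
\item \emph{Saint-Venant's theorem}~\cite{CC}. If $D$ is a ball, a symmetric matrix field $e\in L^2$ is the symmetric gradient of a $W^{1,2}$ field if and only if
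\[
(\mathcal We)_{prst}:=\partial_r\partial_se_{pt}+\partial_p\partial_te_{rs}-\partial_p\partial_se_{rt}-\partial_r\partial_te_{ps}=0.
\]
\end{itemize}
The constants are scale invariant and uniform for uniformly bilipschitz equivalent domains~\cite{FJM2}. Our sign convention is $\mathcal R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\mathcal R_{prst}=\langle e_p,\mathcal R(e_s,e_t)e_r\rangle$.

We embed $\tM$ isometrically in some $\R^{n'}$, with second fundamental form $\II$. Let $\phi$ be a local diffeomorphism into $\tM$, let $\nabla'$ be the connection of $g'=\phi^*\tilde g$, and put $\Def X=\sym g'(\nabla'X,\cdot)$. Given a map $u$ into $\tM$, let $Y=u-\phi$ and let $d\phi\,X$ be the part of $Y$ which is tangent to $\tM$ at $\phi$. Differentiating $g'(X,\cdot)=\langle Y,d\phi\,\cdot\rangle$ gives
\begin{equation}\label{eq:identity}
\begin{split}
g'(\nabla'X,\cdot)&=d\phi^TdY+\langle Y,\II(d\phi,d\phi)\rangle,\\
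\tfrac12(u^*\tilde g-g')&=\Def X+\tfrac12dY^TdY-\langle Y,\II(d\phi,d\phi)\rangle.
\end{split}
\end{equation}

\subsection{Framed immersions and Fermi coordinates}

Let $P_x$ be the set of pairs $(y,q)$ with $y\in\tM$ and $q\in SO(T_x\M,T_y\tM)$. These sets form a compact subbundle $P$ of $\mathbb V=\R^{n'}\oplus\mathrm{Hom}(T\M|_S,\R^{n'})$. Extend $\II$ and the covariant tensors $\nabla^j\tR$ smoothly to $\R^{n'}$, and define on $\mathbb V$
\begin{gather*}
\Phi(y,q)X=\big(qX,\II_y(qX,q\,\cdot)\big),\qquad \A^j(y,q)=q^*\nabla^j\tR(y)-\nabla^j\mathcal R(x),\\
\kappa_h=h^{m+1}+\sum_{j=0}^{m-2}h^{j+2}|\A^j|.
\end{gather*}
We write $\A=\A^0$. The framed immersions are the sections of $P$ which solve $\nabla\xi=\Phi(\xi)$ on $S$. Hence $W^{1,2}$ solutions are smooth, a solution is determined by its value at one point, and $\G$ is compact in $C^\infty$.

For $\xi=(F,q)\in\G$ put $u_\xi(x,z)=\exp_{F(x)}(q(x)z)$ and $g_\xi=u_\xi^*\tilde g$. Let $\Theta_\xi(x,z)$ be the pair formed by $u_\xi(x,z)$ and the parallel transport of $q(x)$ along $t\mapsto u_\xi(x,tz)$. Tensor indices $i,j$ are tangential and $a,b,c,e$ are normal. Repeated indices are summed.

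\begin{lemma}\label{le:fermi}
On $\Omega_h$ we have $|(u_\xi,du_\xi)-\Theta_\xi|+|g_\xi-g|\le C\kappa_h(\xi(x))$. Moreover
\[
\tfrac12(g_\xi-g)=\T_2^\xi+\dots+\T_m^\xi+O(|z|^{m+1}),
\]
where $\T_l^\xi$ is a homogeneous polynomial of degree $l$ in $z$. It is a polynomial in the tensors $\A^j(\xi(x))$ whose coefficients do not depend on $\xi$, and
\begin{equation}\label{eq:T2}
(\T_2)_{ij}=-\tfrac12\A_{iajb}z_az_b,\quad(\T_2)_{ic}=-\tfrac13\A_{iacb}z_az_b,\quad(\T_2)_{ce}=-\tfrac16\A_{caeb}z_az_b.
\end{equation}
\end{lemma}

\begin{proof}
The normal connection identifies $T_{(x,z)}\nu$ with $T_xS\oplus\nu_x$. Let $\mathsf S_z$ be the shape operator. In the radial gauge the differential of the normal exponential map is $J(1)$, where
\begin{equation}\label{eq:jacobi}
J''(t)=-\mathcal R_{(x,tz)}(J(t)\,\cdot,z)z,\qquad J(0)=\pi_T,\qquad J'(0)=\pi_\nu-\mathsf S_z\pi_T.
\end{equation}
Since $q$ is parallel and extends $dF$, the differential of $u_\xi$ in the frame $\Theta_\xi$ is $\tilde J(1)J(1)^{-1}$, where $\tilde J$ solves the same initial value problem with $\tR$ in place of $\mathcal R$. By Taylor's formula the coefficients of the two equations differ by at most $C\kappa_h(\xi(x))$. This gives the estimate, and expanding the solutions in $z$ gives the polynomial dependence. To lowest order, $\tilde J(1)-J(1)=-\A((\frac12\pi_T+\frac16\pi_\nu)\cdot,z)z$, which yields~\eqref{eq:T2}.
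\end{proof}

\subsection{Infinitesimal bendings}

A \emph{bending} is a pair $(V,A)$ of $W^{1,2}$ fields on $S$, with $V(x)\in T_x\M$ and $A(x)$ a skew endomorphism of $T_x\M$, such that $\nabla_XV=AX$ for $X\in TS$. Given $\xi\in\G$, we write $\tR$ also for $q^*\tR$ and set
\[
K(X)=\nabla_XA-\tR(X,V),\qquad \hat N=\tfrac12A^TA-\tfrac12\tR(\cdot,V)V.
\]
We denote by $N(V)$ the tangential block of $\hat N$, and by $Kz$ the endomorphism $K(\pi_T\,\cdot)z$.

The tangent vectors of $P_x$ at $(y,q)$ are $\iota(V,A)=(qV,qA+\II(qV,q\,\cdot))$ with $A$ skew. Every section $(F,q)$ of $P$ satisfies $\nabla(F,q)-\Phi(F,q)=\iota(q^{-1}dF-\Id,q^{-1}\nabla q)$, where the last derivative is the intrinsic one. The linearization of this expression at $\xi\in\G$ is $\iota(\nabla V-A|_{TS},K)$. We therefore call a bending with $K=0$ a \emph{Jacobi field} of $\xi$. It is smooth and determined by its value at one point.

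\begin{definition}\label{de:integrable}
The set $\G$ is \emph{integrable} if every $\xi\in\G$ lies in a smooth finite dimensional submanifold $\mathcal N\subset\G$ of $L^2(S;\mathbb V)$ whose tangent space at $\xi$ consists of all Jacobi fields $\iota(V,A)$.
\end{definition}

\begin{lemma}\label{le:integrable}
If $S$ is an arc, or if $\tM$ has constant curvature, then $\G$ is integrable.
\end{lemma}

\begin{proof}
On an arc the equation $\nabla\xi=\Phi(\xi)$ can be solved for every initial value, and we take $\mathcal N=\G$. Now let $\tM$ have constant curvature and let $(V,A)$ be a Jacobi field. On a ball of fixed radius around $F(x)$ there is a unique Killing field with $1$-jet $(qV,qAq^{-1})(x)$. Along curves, the $1$-jets of Killing fields solve the same linear equations as Jacobi fields. Hence this Killing field is locally independent of $x$. For small $(V,A)$ its time-one flow moves $\xi$ to another framed immersion, and these form $\mathcal N$.
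\end{proof}

\begin{remark}\label{re:euclid}
All asymptotic statements below on strains and energies hold for $\tM=\R^n$. For lower bounds we project to a flat torus whose period exceeds the lengths of a set of loops generating $\pi_1(S)$. The maps used for upper bounds are homotopic to some $u_\xi$, and therefore lift to $\R^n$.
\end{remark}

The metrics $g_\xi$ and $g$ have the same $1$-jet on $S$ and the same normal geodesics. Their radial gauges differ by $O(h^2)$. For a vector field $U$ on $\Omega_h$, written in the radial gauge of $g_\xi$, let $DU=(\nabla_xU\,|\,\partial_zU)$ consist of the horizontal and vertical derivatives for the connection pulled back from $T\M|_S$. The derivative $\nabla_x$ commutes with dilations in $z$ and with averaging over the fibres.

\begin{lemma}\label{le:linear}
Let $\nabla'$ be the connection of $g_\xi$. Then $|\nabla'U-DU|\le Ch(|U|+|\nabla'U|)$ on $\Omega_h$. If $(V,A)$ is a bending and $W=V+Az+\frac12\tR(z,V)z$, then
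\[
\nabla'W=A+\tR(z,V)+Kz+O\big(h^2(|V|+|A|+|\nabla A|)\big).
\]
\end{lemma}

\begin{proof}
The connection form in the radial gauge is the integral of the curvature along the ray. Thus
\[
\nabla'U\circ\tilde J(1)=DU+\tR\big(z,(\pi_T+\tfrac12\pi_\nu)\,\cdot\big)U+O(h^2|U|),\qquad\tilde J(1)=\Id-\mathsf S_z\pi_T+O(h^2).
\]
This gives the first claim. Take $U=W$ and omit terms of the size of the asserted error. The right hand side maps $X\in TS$ to $A(X-\mathsf S_zX)+(\nabla_XA)z+\tR(z,X)V$. It maps $X\in\nu$ to $AX+\frac12(\tR(X,V)z+\tR(z,V)X+\tR(z,X)V)$. The Bianchi identity $\tR(X,V)z+\tR(z,X)V=\tR(z,V)X$ gives the second claim.
\end{proof}

\subsection{Rigidity to arbitrary order}

For $x\in S$ let $D_x=\{(x',z)\in\Omega_h:\dist_S(x',x)<h\}$. These cells are uniformly bilipschitz equivalent to a ball of radius $h$. For $\zeta=(y,q)\in P_x$ put $\phi_\zeta=\exp_y\circ\,q\circ\exp_x^{-1}$.

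\begin{lemma}\label{le:local}
Let $u\in W^{1,2}(D_x;\tM)$, $\mathsf e=\|\dist(du,SO(g,\tilde g))\|_{D_x}$ and $\eps=\mathsf e+h^{m+1}$. There is $\zeta\in P_x$ such that
\[
\rho(\zeta):=\|du-d\phi_\zeta\|_{D_x}+h^{-1}\|u-\phi_\zeta\|_{D_x}\le C\eps,\qquad\sup_{B_{4h}(x)}h^l|\nabla^l(\phi_\zeta^*\tilde g-g)|\le C\eps\quad(0\le l\le m).
\]
\end{lemma}

\begin{proof}
If $\mathsf e$ exceeds a small constant, choose $y\in\tM$ nearest to the mean of $u$ and apply Poincar\'e's inequality. Otherwise truncate $u$ at the level $4\sqrt n$. The truncation agrees with $u$ outside a fraction $C\mathsf e^2\le\frac12$ of $D_x$. So it stays within $Ch$ of $\tM$ and can be projected to $\tM$. These operations change $\rho$ and $\mathsf e$ by at most $C\mathsf e$. We may thus assume that $u$ is $C$-Lipschitz.

Let $\zeta=(y,q)$ minimize $\rho$, and write $\rho=\rho(\zeta)$. Then $\rho\le C$, so $|u-y|\le Ch$. In normal coordinates at $x$ put $v=\phi_\zeta^{-1}\circ u=\mathrm{id}+w$, $g'=\phi_\zeta^*\tilde g$ and $\delta=\sup_{B_{4h}}|g'-g|$. The coordinates are normal for both metrics. Hence $\delta\le Ch^2$, and
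\[
\|\nabla w\|+h^{-1}\|w\|\le C\rho,\qquad|g'(v)^{1/2}\,\nabla v\,g^{-1/2}-\nabla v|\le C(\delta+h|w|+h^2|\nabla w|).
\]
Let $\eps'=\mathsf e+\delta+h^2\rho$. Rigidity and Poincar\'e's inequality give a rigid motion $p\mapsto c+Qp$ with $\|\nabla v-Q\|+h^{-1}\|v-c-Qp\|\le C\eps'$. In particular $|c|\le Ch(\rho+\eps')$.

Put $\Psi(p)=\exp^{g'}_c(g'(c)^{-1/2}Qp)$. Then $\phi_\zeta\circ\Psi=\phi_{\zeta'}$ for some $\zeta'\in P_x$. The smooth function $\Psi(p)-c-Qp$ vanishes for $c=0$ and for $p=0$. On $D_x$ it is therefore $O(h|c|)$, with gradient $O(|c|)$. Minimality gives $\rho\le\rho(\zeta')\le C(\eps'+h\rho)$, and so
\begin{equation}\label{eq:rho}
\rho\le C(\mathsf e+\delta).
\end{equation}

Let $\Pi$ be the Taylor polynomial of degree $m$ of $g'-g$. Expanding $\nabla v^Tg'(v)\nabla v-g$ we get
\begin{equation}\label{eq:Pi}
\fint_{D_x}|\Pi+2\sym\nabla w|\le C(\eps+h^2\rho+\rho^2).
\end{equation}
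By the Gauss lemma $\Pi(p)p=0$. The operator $\mathcal W$ is injective on polynomials with this property. Indeed, the constant term vanishes. Suppose that the part of degree $l\ge1$ is $\sym\nabla b$, with $b$ homogeneous of degree $l+1$. Then $0=p\cdot(\sym\nabla b)p=(l+1)\,p\cdot b$, and hence $0=2(\sym\nabla b)p=lb$.

Now test $\mathcal W\Pi=\mathcal W(\Pi+2\sym\nabla w)$ on a ball of radius comparable to $h$ in $D_x$. By scaling and the equivalence of norms on polynomials, $\sup_{B_{4h}}|\Pi|$ is bounded by a constant times the left hand side of~\eqref{eq:Pi}. With~\eqref{eq:rho} and $\delta\le Ch^2$ this gives $\delta\le C(\eps+h^2\delta)$. Thus $\delta+\rho\le C\eps$. The bounds on the derivatives hold for $\Pi$ by equivalence of norms, and for $g'-g-\Pi$ by Taylor's formula.
\end{proof}

\begin{proposition}\label{pr:approx}
Let $u\in W^{1,2}(\Omega_h;\tM)$ and $\eps=E_h(u)^{1/2}+h^{m+1}$. There is a smooth section $\eta$ of $\mathbb V$ with $|\eta|\le C$ and $\|(u,du)-\eta\|\le C(\eps+h)$ such that
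\begin{gather}
\|\dist(\eta,P)\|+h\|\nabla\eta-\Phi(\eta)\|+\|\kappa_h(\eta)\|\le C\eps,\label{eq:eta1}\\
\|(u,du)-(u_\xi,du_\xi)-(\eta-\xi)\|\le C(\eps+h\|\eta-\xi\|)\quad\text{for all }\xi\in\G.\label{eq:eta2}
\end{gather}
\end{proposition}

\begin{proof}
Take a maximal $h/4$-separated set $\{x_i\}\subset S$, and a partition of unity $\chi_i$ subordinate to the balls of radius $h/2$, with $|d\chi_i|\le C/h$. Lemma~\ref{le:local} on $D_{x_i}$ gives maps $\phi_i$ and numbers $\eps_i$ with $h^k\sum\eps_i^2\le C\eps^2$. Put $\eta_i=(\phi_i,d\phi_i)$.

The Hessian of $\phi_i$ with respect to $\phi_i^*\tilde g$ is $\II(d\phi_i,d\phi_i)$. The tensor $\A^j(\eta_i)$ is the difference of the $j$-th derivatives of the curvatures of $\phi_i^*\tilde g$ and $g$. Hence the second estimate of the lemma gives
\[
\dist(\eta_i,P)+\kappa_h(\eta_i)\le C\eps_i\ \text{ on }S\cap D_{x_i},\qquad|\nabla\eta_i-\Phi(\eta_i)|\le C\eps_i/h\ \text{ on }D_{x_i},
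\]
the latter in all directions of $T\M$. If $\chi_i\chi_j\not\equiv0$, then $D_{x_i}\cap D_{x_j}$ contains a ball of radius comparable to $h$, on which $\|\eta_i-\eta_j\|\le C(\eps_i+\eps_j)$. In coordinates $\eta_i-\eta_j$ is a polynomial of degree $m$ up to $O(h^{m+1})$. So the same bound holds pointwise on $D_{x_i}$. It follows that $\eta=\sum\chi_i\eta_i|_S$ has all the stated properties except possibly~\eqref{eq:eta2}.

Along $t\mapsto(x,tz)$ the field $\Theta_\xi$ solves $\dot\Theta=\Phi(\Theta)z$, and $\eta_i$ solves this equation up to an error $C\eps_i$. By Gronwall's inequality,
\[
|(\eta_i-\Theta_\xi)(x,z)-(\eta_i-\xi)(x)|\le C(\eps_i+h|\eta_i-\xi|(x)).
\]
Now use Lemma~\ref{le:fermi} and $\kappa_h(\xi)\le\kappa_h(\eta)+Ch^2|\eta-\xi|$.
\end{proof}

\section{Main theorem}

We formulate convergence in terms of the strain. The limit is then unique, and no equivalence relation is needed.

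\begin{definition}[Notion of convergence]
For $u_h\in W^{1,2}(\Omega_h;\tM)$ let $G_h=h^{-m}((du_h^Tdu_h)^{1/2}-\Id)$. We write $u_h\to(\xi,G)$ if $(u_h,du_h)\to\xi\in\G$ strongly and $G_h\rightharpoonup G$ weakly in $L^2(\Omega)$.
\end{definition}

For a section $w$ of $T\M|_S$ let $Lw$ be the tangential block of $\sym\nabla w$. Define the closed spaces
\[
\mathcal B=\overline{\{Lw:w\in W^{1,2}\}}\subset L^2(S),\qquad\mathcal Z=\{\sym(0\,|\,\partial_z\beta):\beta,\partial_z\beta\in L^2(\Omega)\}\subset L^2(\Omega),
\]
where $\beta(x,z)\in T_x\M$. Put $\tau_h^\xi=\sum_{l=2}^mh^{l-m}\T_l^\xi\in L^2(\Omega)$. Let $\mathcal C_m(\xi)$ be the set of weak limits of $\tau_h^{\xi_h}$ along sequences $h\to0$ and $\xi_h\to\xi$ in $\G$. In particular $\mathcal C_2(\xi)=\{\T_2^\xi\}$. We write $\delta_{m2}$ for the Kronecker symbol.

\begin{definition}
We set $\mathcal I_m(\xi,G)=\|G\|^2$ if
\begin{equation}\label{eq:G}
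G=\tau+B+\sym(Kz)+Z
\end{equation}
for some $\tau\in\mathcal C_m(\xi)$, some bending $(V,A)$, some $B\in\delta_{m2}N(V)+\mathcal B$ and some $Z\in\mathcal Z$. Otherwise we set $\mathcal I_m(\xi,G)=\infty$.
\end{definition}

For a geodesic arc and $m=2$, the field~\eqref{eq:G} is the one denoted by $\sym G-\T$ in~\cite{KM}, with $V=(0,y)$ and the same $A$.

\begin{theorem}\label{th:main}
Let $m\ge2$ and assume (H1), (H2) and (H3). Then the following statements hold along every sequence $h\to0$.
\begin{enumerate}[(i)]
\item Compactness: if $E_h(u_h)\le Ch^{2m}$, then a subsequence satisfies $u_h\to(\xi,G)$ with $\xi\in\G_m$. This part needs none of the three hypotheses.
\item $\Gamma$-liminf inequality: if $u_h\to(\xi,G)$, then $\liminf h^{-2m}E_h(u_h)\ge\mathcal I_m(\xi,G)$.
\item Recovery sequence: if $\mathcal I_m(\xi,G)<\infty$, then there are $u_h\to(\xi,G)$ with $h^{-2m}E_h(u_h)\to\mathcal I_m(\xi,G)$.
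\end{enumerate}
\end{theorem}

We first identify the limiting strain. The examples will require a version without (H2) and (H3).

\begin{proposition}\label{pr:structure}
Assume (H1), $E_h(u_h)\le Ch^{2m}$ and $u_h\to(\xi,G)$. Then~\eqref{eq:G} holds with $\tau\in\mathcal C_m(\xi)$, a bending $(V,A)$, $Z\in\mathcal Z$ and a tangential field $B\in L^2(S)$. The field $B-\delta_{m2}N(V)$ is a limit of fields $Lw_h$ in the sense of distributions. If $k\le2m$, it belongs to $\mathcal B$.
\end{proposition}

\begin{proof}
\textbf{Step 1} (Approximation by a framed immersion). Let $\eta_h$ be given by Proposition~\ref{pr:approx}, so that $\eta_h\to\xi$ in $L^2$. Let $\xi_h$ be the point nearest to $\eta_h$ in the manifold $\mathcal N$ through $\xi$. We claim that
\begin{equation}\label{eq:poincare}
\|\eta_h-\xi_h\|_{W^{1,2}}\le Ch^{m-1}.
\end{equation}
Put $s_h=\|\eta_h-\xi_h\|$. By~\eqref{eq:eta1} we have $\|\nabla(\eta_h-\xi_h)\|\le C(h^{m-1}+s_h)$. Suppose that $h^{m-1}/s_h\to0$ for a subsequence. Then a further subsequence of $(\eta_h-\xi_h)/s_h$ converges weakly in $W^{1,2}$ and strongly in $L^2$ to a field of norm one. By~\eqref{eq:eta1} this field is tangent to the fibres of $P$ and solves the linearized equation, so it is a Jacobi field. By the choice of $\xi_h$ it is orthogonal to $T_\xi\mathcal N$. This contradicts (H1) and proves~\eqref{eq:poincare}.

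It follows that $\|\kappa_h(\xi_h)\|\le Ch^m$. By Lemma~\ref{le:fermi} we may assume $\tau_h^{\xi_h}\rightharpoonup\tau\in\mathcal C_m(\xi)$. Put $Y_h=u_h-u_{\xi_h}$. By~\eqref{eq:eta1}, \eqref{eq:eta2} and~\eqref{eq:poincare} there is $(V,A)\in W^{1,2}$, with $A$ skew, such that for a subsequence
\begin{equation}\label{eq:Y}
\|(Y_h,dY_h)-(\eta_h-\xi_h)\|\le Ch^m,\qquad h^{1-m}(Y_h,dY_h)\to\iota(V,A)\ \text{ in }L^2.
\end{equation}

\textbf{Step 2} (Linearization). Apply~\eqref{eq:identity} with $\phi=u_{\xi_h}$, call the resulting vector field $X_h$, and put $V_h=h^{1-m}X_h$. The first identity gives $(V_h,\nabla'V_h)\to(V,A)$ in $L^2$. By Lemma~\ref{le:linear} also $DV_h\to A$. Averaging over the fibres shows that $(V,A)$ is a bending.

The normal part of $Y_h$ is $\frac12\II(Y_h,Y_h)+O(|Y_h|^3)$, and $Y_h$ is uniformly bounded. By~\eqref{eq:Y} and the Gauss equation of $\tM$, the last two terms of the second identity, divided by $h^m$, converge in $L^1$ to $\delta_{m2}\hat N$. Since $\frac12h^{-m}(u_h^*\tilde g-g)=G_h+\frac12h^mG_h^2$, we obtain
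\begin{equation}\label{eq:def}
h^{-1}\Def V_h\rightharpoonup G-\tau-\delta_{m2}\hat N\quad\text{weakly in }L^1.
\end{equation}

If $k\le2m$, this sequence is bounded in $L^2$. To see this, put $t=|Y_h|+|dY_h|$. Use the first identity in~\eqref{eq:identity} where $t>1$ and the second where $t\le1$. This gives
\[
|\Def X_h|\le C\big(h^m|G_h|+|g_{\xi_h}-g|+\min(t,t^2)\big).
\]
By~\eqref{eq:Y}, $\|\min(t,t^2)\|\le C\||\eta_h-\xi_h|^{m/(m-1)}\|+Ch^m$. This is $O(h^m)$ by~\eqref{eq:poincare}, because $W^{1,2}(S)\subset L^{2m/(m-1)}(S)$ for $k\le2m$.

\textbf{Step 3} (The linear problem). Let $W_h$ be the field of Lemma~\ref{le:linear} for $\xi_h$ and $(V,A)$, and let $U_h=V_h-W_h$. Since $A+\tR(z,V)$ is skew, $h^{-1}\Def W_h\to\sym(Kz)$ in $L^2$. Also $(U_h,\nabla'U_h)\to0$ in $L^2$, and hence $h^{-1}(\Def U_h-\sym DU_h)\to0$ in $L^2$.

Let $\overline U_h$ be the fibre average of $U_h$. By Poincar\'e's inequality on the fibres, $h^{-1}(U_h-\overline U_h)\to0$ in $L^2$. So its horizontal derivative tends to zero in distributions. A symmetric $L^2$ field which is independent of $z$ and has zero tangential block lies in $\mathcal Z$. Therefore, in distributions,
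\[
h^{-1}\sym DU_h=h^{-1}L\overline U_h+Z_h+o(1),\qquad Z_h\in\mathcal Z.
\]
Let $B$ be the tangential block of $G-\tau-\sym(Kz)$, and let $Z$ be the remainder. By~\eqref{eq:def}, $h^{-1}L\overline U_h\to B-\delta_{m2}N(V)$, so $B$ does not depend on $z$. Likewise $Z_h\to Z-\delta_{m2}(\hat N-N(V))$. Thus on almost every fibre $\partial_aZ_{ib}=\partial_bZ_{ia}$, and $(Z_{ab})$ satisfies Saint-Venant's condition. Since $Z\in L^2$, we get $Z\in\mathcal Z$.

Finally, $h^{-1}L\overline U_h$ is the fibre average of the tangential block of $h^{-1}\sym DU_h$. For $k\le2m$ it is bounded in $L^2$, so its limit lies in $\mathcal B$.
\end{proof}

The upper bound needs none of (H1)--(H3) if it is stated as follows.

\begin{proposition}\label{pr:recovery}
Let $\xi_h\to\xi$ in $\G$ and $\tau_h^{\xi_h}\to\tau$ strongly. Let $(V,A)$ be a bending in $L^{2m/(m-1)}$, and let $G$ be given by~\eqref{eq:G} with $B\in\delta_{m2}N(V)+\mathcal B$ and $Z\in\mathcal Z$. Then there are $u_h\to(\xi,G)$ with $G_h\to G$ strongly and $h^{-2m}E_h(u_h)\to\|G\|^2$.
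\end{proposition}

\begin{proof}
Let $w$ and $\beta$ be smooth, let $W_h$ be as above, and let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. Put
\[
X_h=h^{m-1}W_h+h^mw(x)+h^{m+1}\beta(x,z/h),\qquad u_h=\exp_{u_{\xi_h}}\big(\chi(|X_h|)\,du_{\xi_h}X_h\big).
\]
By Lemma~\ref{le:linear}, $h^{1-m}(X_h,\nabla'X_h)\to(V,A)$ and $h^{-m}\Def X_h\to\sym(Kz)+\sym(\nabla w\,|\,\partial_z\beta)$ in $L^2$. With $b=1+|V|+|A|$ we also have
\[
t:=|X_h|+|\nabla'X_h|\le C(h^{m-1}b+h^m|\nabla A|).
\]
Where $t$ is small, the Jacobi equation shows that $du_h$ is the parallel transport of
\[
du_{\xi_h}\big(\Id+\nabla'X_h-\tfrac12\mathcal R'(\cdot,X_h)X_h+O(t^3)\big),
\]
where $\mathcal R'$ is the curvature of $g_{\xi_h}$. In particular $u_h$ preserves orientation there. Hence $G_h$ converges in measure to
\[
G'=\tau+\sym(Kz)+\sym(\nabla w\,|\,\partial_z\beta)+\delta_{m2}\hat N,
\]
and $h^{-m}\dist(du_h,SO(g,\tilde g))$ converges in measure to $|G'|$. Everywhere we have $|du_h|\le C(1+t)$. Thus
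\[
h^m|G_h|\le\dist(du_h,SO(g,\tilde g))\le C\big(|g_{\xi_h}-g|+|\Def X_h|+\min(t,t^2)\big).
\]
Moreover $h^{-m}\min(t,t^2)\le C(b^{m/(m-1)}+|\nabla A|)\in L^2$. By Vitali's theorem both convergences hold in $L^2$, which proves the assertion for $G'$. The fields $\sym(\nabla w\,|\,0)-Lw$ and $\delta_{m2}(\hat N-N(V))$ lie in $\mathcal Z$. So $G$ is a strong limit of fields $G'$, and we pass to a diagonal sequence.
\end{proof}

\begin{lemma}\label{le:analytic}
Assume (H2) and let $\tau\in\mathcal C_m(\xi)$. Then there are $\xi_h\in\G$, defined for all small $h>0$, with $\xi_h\to\xi$ and $\tau_h^{\xi_h}\to\tau$ strongly.
\end{lemma}

\begin{proof}
For $m=2$ take $\xi_h=\xi$. Let $\tM$ be analytic and fix $x_0\in S$. Solving $\nabla\xi=\Phi(\xi)$ along a unit speed path means following a time dependent combination, with bounded coefficients, of the standard horizontal vector fields on the frame bundle of $\tM$. For paths of bounded length these flows extend holomorphically, with uniform bounds, to a fixed complex neighbourhood of $P_{x_0}$.

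Evaluation at $x_0$ identifies $\G$ with the common fixed point set of the flows along all loops at $x_0$ of length at most $2\operatorname{diam}S+1$. Hence $\G$ is an analytic subset of $P_{x_0}$. Join $x_0$ to each $x$ by a path of bounded length which depends measurably on $x$. By Lemma~\ref{le:fermi}, transport along these paths extends $\xi'\mapsto\T_l^{\xi'}$ to an analytic map $P_{x_0}\to L^2(\Omega)$. Thus $\Psi(\xi',h)=h^m(\tau_h^{\xi'}-\tau)$ is analytic.

Let $|f|_*^2=\sum_l2^{-l}\langle f,f_l\rangle^2$ for an orthonormal basis $(f_l)$ of $L^2(\Omega)$. Since $\tau\in\mathcal C_m(\xi)$, the point $(\xi,0,0)$ lies in the closure of the semianalytic set
\[
\{(\xi',h,t):\ \xi'\in\G,\ h>0,\ |\Psi(\xi',h)|_*^2<t\,h^{2m}\}.
\]
By the curve selection lemma~\cite{Lo} there is an analytic arc $(\xi(s),h(s),t(s))$ which starts at this point and lies in the set for $s>0$. The analytic map $s\mapsto\Psi(\xi(s),h(s))$ vanishes at $s=0$ to the same order in $|\cdot|_*$ and in $\|\cdot\|$. Hence $\|\Psi\|=o(h(s)^m)$ along the arc. Finally, $h(s)$ takes all small positive values.
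\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) Suppose first only that $E_h(u_h)=o(h^{2m-2})$. By~\eqref{eq:eta1} the sections $\eta_h$ are bounded in $W^{1,2}$. Moreover $\dist(\eta_h,P)$, $\nabla\eta_h-\Phi(\eta_h)$ and $\A^j(\eta_h)$ for $j\le m-3$ tend to zero in $L^2$. So a subsequence of $\eta_h$, and with it $(u_h,du_h)$, converges in $L^2$ to some $\xi\in\G_m$. If $E_h(u_h)\le Ch^{2m}$, then $G_h$ is bounded in $L^2$, since $h^m|G_h|\le\dist(du_h,SO(g,\tilde g))$.

(ii) The last inequality gives $\liminf h^{-2m}E_h(u_h)\ge\|G\|^2$. If the left hand side is finite, then $\|G\|^2=\mathcal I_m(\xi,G)$ by Proposition~\ref{pr:structure}.

(iii) By (H3) every bending lies in $L^{2m/(m-1)}$. Combine Lemma~\ref{le:analytic} and Proposition~\ref{pr:recovery}.
\end{proof}

\section{Convergence of the energy}

\begin{theorem}\label{th:scaling}
For every $S$, every $\tM$ and every $m\ge2$ the following are equivalent:
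\[
\text{(a) }\ \G_m\neq\emptyset;\qquad\text{(b) }\ \inf E_h=O(h^{2m});\qquad\text{(c) }\ \liminf_{h\to0}h^{2-2m}\inf E_h=0.
\]
In particular, if $\G_m\ne\emptyset=\G_{m+1}$, then $ch^{2m}\le\inf E_h\le Ch^{2m}$ for some $c>0$ and all small $h$.
\end{theorem}

\begin{proof}
If $\xi\in\G_m$, then $\kappa_h(\xi)\le Ch^m$, and $E_h(u_\xi)\le Ch^{2m}$ by Lemma~\ref{le:fermi}. Clearly (b) implies (c). That (c) implies (a) was shown in the proof of Theorem~\ref{th:main}(i).
\end{proof}

Let $\mathcal H^\xi$ be the linear space of all fields $B+\sym(Kz)+Z$, where $B\in\mathcal B$, $Z\in\mathcal Z$ and $K$ comes from a bending.

\begin{theorem}\label{th:energy}
Assume (H1) and (H3). If (H2) holds, then $\lim_{h\to0}h^{-2m}\inf E_h=\min\mathcal I_m\in[0,\infty]$. If $m=3$, or if $m\ge3$ and $\tM$ has constant curvature, then
\[
\lim_{h\to0}h^{-2m}\inf E_h=\inf_{\xi\in\G_m}\dist^2(\T_m^\xi,\mathcal H^\xi).
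\]
\end{theorem}

\begin{proof}
For the first claim, apply parts (i) and (ii) of Theorem~\ref{th:main} to almost minimizers along a sequence which realizes the lower limit. Part (iii) bounds the upper limit by $\inf\mathcal I_m$.

In the second claim both sides are infinite if $\G_m=\emptyset$. Otherwise the upper bound is Proposition~\ref{pr:recovery} with $\xi_h=\xi\in\G_m$. For the lower bound we use Proposition~\ref{pr:structure}. For constant curvature $\G_m=\G$, so $\tau=\T_m^\xi$. For $m=3$ the part of $\tau$ which is odd in $z$ equals $\T_3^\xi$. Taking odd parts preserves $\mathcal H^\xi$ and does not increase the norm.
\end{proof}

\section{Minimization of the limiting functional}

In this section $m=2$. For $\xi\in\G$ define
\[
\varrho_{pr}=\A_{para},\qquad\mathsf s=\varrho_{aa},\qquad\overline\T_{ij}=-\frac{\varrho_{ij}}{2(d+2)}.
\]
Then $\overline\T$ is the fibre average of the tangential block of $\T_2$. With sums over all displayed indices, define $\mathbb Q$ by
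\begin{equation}\label{eq:Q}
\begin{split}
(d+2)(d+4)\,\mathbb Q(\A)={}&\frac12\Big(\sum\A_{iajb}^2-\frac{\sum\varrho_{ij}^2}{d+2}\Big)+\frac13\Big(\sum\A_{iabc}^2-\frac{2\sum\varrho_{ia}^2}{d+2}\Big)\\
&+\frac1{24}\Big(\sum\A_{abce}^2-\frac{4\sum\varrho_{ab}^2}{d+4}+\frac{2\,\mathsf s^2}{(d+2)(d+4)}\Big).
\end{split}
\end{equation}

\begin{theorem}\label{th:formula}
Let $\G\ne\emptyset$. If $\G$ is integrable and $k\le4$, then~\eqref{eq:intro} holds. Without these two hypotheses,
\[
\min_\G\fint_S\mathbb Q(\A)\le\liminf_{h\to0}\frac{\inf E_h}{h^4}\le\limsup_{h\to0}\frac{\inf E_h}{h^4}\le\min_\G\Big\{\fint_S\mathbb Q(\A)+\dist^2(\overline\T,\mathcal B)\Big\}.
\]
In particular, the limit exists and equals $\min_\G\fint_S\mathbb Q(\A)$ for every curve $S$ other than a closed geodesic.
\end{theorem}

For a geodesic arc the three terms in~\eqref{eq:Q} correspond to the forms $\mathbb Q_1,\mathbb Q_2,\mathbb Q_3$ of~\cite{KM}, where the last two are left as minimization problems. The mixed entry of their integrand is $\frac12\partial_j\beta_1+\hat\T_{1j}$, so the coefficient $\frac13$ in their formula for $\mathbb Q_2$ should read $\frac23$.

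\begin{lemma}\label{le:cross}
For $\xi\in\G$, a bending $(V,A)$ and a tangential field $B\in L^2(S)$,
\[
\min_{Z\in\mathcal Z}\|\T_2+B+\sym(Kz)+Z\|^2=\fint_S\mathbb Q(\A)+\frac{\|K\|^2}{2(d+2)}+\|B+\overline\T\|^2.
\]
\end{lemma}

\begin{proof}
On the unit ball of $\R^d$ we have
\[
\fint z_az_b=\frac{\delta_{ab}}{d+2},\qquad\fint z_az_bz_cz_e=\frac{\delta_{ab}\delta_{ce}+\delta_{ac}\delta_{be}+\delta_{ae}\delta_{bc}}{(d+2)(d+4)}.
\]
Since $q$ is parallel, $\A(X,X')=0$ for $X,X'\in TS$. Differentiating $\nabla_XV=AX$ and using the Bianchi identity, we get $K(X)X'=K(X')X$. Put $K_{ipr}=\langle K(e_i)e_p,e_r\rangle$. It follows that the purely tangential components of $K$ vanish and that $K_{ija}=K_{jia}$. Hence $\fint|\sym(Kz)|^2\,dz=|K|^2/(2(d+2))$.

The field $\sym(Kz)$ is odd in $z$, so it is orthogonal to $\T_2+B$. Its normal block vanishes, and the rows of its mixed block are infinitesimal rotations of the ball. So it is also orthogonal to $\mathcal Z$. It remains to treat the three blocks of $\T_2+B+Z$.

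The Bianchi identity gives $\A_{iajb}=\A_{ibja}$. By the moment formulae, the tangential block contributes $|B+\overline\T|^2$ and the first term of~\eqref{eq:Q}.

For the mixed block fix $i$ and put $f_c=\A_{iacb}z_az_b$. Then $f\cdot z=0$ and $\operatorname{div}f=-\varrho_{ia}z_a$. Solving the Neumann problem, we find that the projection of $f$ onto gradients is $\nabla b$, with $b=(3-|z|^2)\varrho_{ia}z_a/(2(d+2))$. The Bianchi identity gives $\A_{iacb}\A_{ibca}=\frac12\sum_{a,b,c}\A_{iabc}^2$, and so
\[
\fint|f|^2=\frac{\sum_a\varrho_{ia}^2+\frac32\sum_{a,b,c}\A_{iabc}^2}{(d+2)(d+4)},\qquad\fint|\nabla b|^2=\frac{(d+5)\sum_a\varrho_{ia}^2}{(d+2)^2(d+4)}.
\]
The difference, multiplied by $\frac29$ and summed over $i$, gives the second term.

For the normal block put $f_{ce}=\A_{caeb}z_az_b$, and let $\varrho_0$ be the trace free part of $(\varrho_{ab})$. Then $fz=0$ and $(\operatorname{div}f)_c=-\varrho_{cb}z_b$. The field
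\[
b=\frac{\mathsf s\,(3-|z|^2)z}{2d(d+2)}+\frac{(3-2|z|^2)\varrho_0z+(z\cdot\varrho_0z)z}{d+4}
\]
satisfies $\operatorname{div}\sym\nabla b=\operatorname{div}f$, and $(\sym\nabla b)z=0$ on the unit sphere. Thus $\sym\nabla b$ is the projection of $f$ onto symmetric gradients, and
\[
\fint|f|^2=\frac{\sum\varrho_{ab}^2+\frac32\sum\A_{abce}^2}{(d+2)(d+4)},\qquad\fint|\sym\nabla b|^2=\frac{(d+5)\,\mathsf s^2}{d(d+2)^2(d+4)}+\frac{(d+10)|\varrho_0|^2}{(d+2)(d+4)^2}.
\]
The difference, divided by $36$, gives the third term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formula}]
Formula~\eqref{eq:intro} follows from Theorem~\ref{th:energy} and Lemma~\ref{le:cross}. The general upper bound is Proposition~\ref{pr:recovery} with $(V,A)=0$. For a curve with curvature vector $\mathsf k$ we have $Lw=(\pi_Tw)'-\langle w,\mathsf k\rangle$. Hence $\mathcal B=L^2(S)$ unless $S$ is a closed geodesic.

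It remains to prove the general lower bound. Let $E_h(u_h)\le Ch^4$ and $u_h\to(\xi,G)$. Work in Fermi coordinates $(t,z)\in\R^k\times\R^d$ near an interior point of $S$, and put $e_h=\frac12(u_h^*\tilde g-g)$. Apply Lemma~\ref{le:local} on the cell $D_t$. The numbers $\eps=\eps_h(t)$ are $O(h^2)$ in $L^2(dt)$. Let $g'=\phi_\zeta^*\tilde g$. By~\eqref{eq:identity}, $e_h-\frac12(g'-g)$ is a symmetric gradient in the coordinates $(t,z)$, up to an error whose modulus has mean at most $C(h\eps+\eps^2)$ on $D_t$. The coordinate formula for the curvature gives
\[
\tfrac12\mathcal W(g'-g)=\A(\zeta)+O(h+\eps/h)\quad\text{on }D_t.
\]
Also $|\zeta-\xi(t)|\le C(h+\eps+\|(u_h,du_h)-\xi\|_{D_t})$. Let $\psi$ be a smooth tensor with compact support in $B^k_c\times B^d_1$, where $c$ is small. These estimates show that
\[
\int h^{-2}e_h(t+hs,hz):\mathcal W^*\psi(s,z)\,ds\,dz\to\A(\xi(t)):\int\psi\quad\text{in }L^1_{\rm loc}(dt).
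\]
The left hand side converges in distributions to $\int G(t,z):\mathcal W^*\psi\,ds\,dz$. Hence $\mathcal W_zG=\A$, where $\mathcal W_z$ retains only the derivatives in $z$.

The same argument applies to $u_h=u_\xi$, so $H=G-\T_2$ satisfies $\mathcal W_zH=0$. This says that $H_{ij}$ is affine in $z$, that $\partial_aH_{ib}-\partial_bH_{ia}$ is constant in $z$, and that $(H_{ab})$ is a symmetric gradient. Therefore the even part of $H$ has the form $B+Z$. Lemma~\ref{le:cross}, applied to the even part of $G$, gives $\|G\|^2\ge\fint_S\mathbb Q(\A)$.
\end{proof}

\section{Non-existence of the limit}

\begin{theorem}\label{th:examples}
In each of the following situations there are smooth data with
\[
\liminf_{h\to0}h^{-2m}\inf E_h<\limsup_{h\to0}h^{-2m}\inf E_h<\infty.
\]
\begin{enumerate}[(i)]
\item $m=2$, $S$ is the equator of the unit sphere $\M=\mathbb S^2$, and $\tM$ is a torus.
\item $m=4$, $S$ is a geodesic arc in a surface, and $\tM$ is a torus.
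\item $m=2$, $S$ is diffeomorphic to a closed ball of any given dimension $k\ge5$, and $\tM=\R^{k+4}$.
\end{enumerate}
\end{theorem}

The three examples violate only (H1), only (H2) and only (H3), respectively. In all of them we use that, for fixed $h$, the number $\inf E_h$ is continuous under uniform convergence of the two metrics.

\subsection{Two examples on surfaces}

Let $\tM=(\R/2\pi\mathbb Z)\times(\R/10\mathbb Z)$, with the metric
\[
f(r)^2d\theta^2+dr^2,\qquad f(r)=1+\sum_{j\ge1}a_j\psi(2^jr)\quad(|r|\le5).
\]
Here $\psi$ is smooth with support $[1,2]$. The numbers $a_j>0$ are chosen inductively, so small that the series converges in $C^\infty$ and $f-1$ is small in $C^2$. Let $f_j$ be the partial sums. In both examples, a map $u_\xi$ into the flat part of $\tM$ shows that $\inf E_h\le Ch^{2m}$.

Suppose that $\liminf h^{-2m}\inf E_h\ge\mu$ for each target $f_j$. Then we can choose $h_j<1/j$ with $h_j^{-2m}\inf E_{h_j}>\mu-1/j$ for $f_j$, and take all later $a_l$ so small that this inequality persists for $f$. This gives $\limsup h^{-2m}\inf E_h\ge\mu$ for $f$.

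\begin{proof}[Proof of Theorem~\ref{th:examples}(i)]
Let $\psi(r)=(16(r-\frac32)^2-1)\chi(r)$, where $\chi\ge0$ is positive exactly on $(1,2)$ and equals $1$ near $[\frac54,\frac74]$. The metric of the sphere is $\cos^2z\,dt^2+dz^2$. Put $r_j=3\cdot2^{-j-1}$ and $h^2=6a_j$. The only nonzero strain of the map $(t,z)\mapsto(t,r_j+z)$ is
\[
f(r_j+z)/\cos z-1=z^2/2-h^2/6+o(h^2)\qquad(j\to\infty).
\]
So the lower limit is at most $1/45$.

We show that $\mu=1/20$ is admissible. Consider a closed unit speed geodesic of length $2\pi$ for $f_j$. The Clairaut constant $c=f_j^2\theta'$ is nonzero, $r$ is a periodic real function, and $r''=c^2f_j'/f_j^3$. Hence $|r'''|\le\frac12|r'|$, and Wirtinger's inequality gives $r'=0$. So the geodesic is a parallel on which $f_j=1$ and $f_j'=0$. The zeros of $\psi$ in $(1,2)$ are simple, so $f_j\ge1$ near this parallel.

Let $E_h(u_h)\le Ch^4$ and pass to a subsequence as in Theorem~\ref{th:main}(i). For all $z\in(-h,h)$ outside a set of relative measure $o(1)$, the curve $u_h(\cdot,z)$ is close to such a parallel in $W^{1,2}$, and hence uniformly. It then has length at least $2\pi$, while its reference length is $2\pi\cos z$. Jensen's inequality gives
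\[
E_h(u_h)\ge(1-o(1))\fint_{-h}^h\frac{z^4}4\,dz=(1-o(1))\frac{h^4}{20}.\qedhere
\]
\end{proof}

In this example the two bounds of Theorem~\ref{th:formula} are $1/45$ and $1/20$. So both are attained.

\begin{proof}[Proof of Theorem~\ref{th:examples}(ii)]
Let $g=(1-z^4)^2dt^2+dz^2$ near $S=[0,1]\times\{0\}$. Let $\psi=\exp(-1/(1-s^2))$ with $s=2r-3\in(-1,1)$. With $r_j$ as before,
\[
f(r_j+z)/f(r_j)=1-c_jz^2+o(z^4)\qquad(j\to\infty,\ z\to0),
\]
where $0<c_j\to0$. Put $h^2=\frac76c_j$. The map $(t,z)\mapsto((1+\frac3{35}h^4)t/f(r_j),r_j+z)$ has the strain $z^4-\frac67h^2z^2+\frac3{35}h^4+o(h^4)$. So the lower limit is at most $64/11025$.

Now take the target $f_j$, and let $E_h(u_h)\le Ch^8$ and $u_h\to(\xi,G)$. Since $\xi\in\G_4$, the Gauss curvature $-f_j''/f_j$ and its differential vanish along $F$. The function $\psi''$ is $3s^4-1$ times a positive function. So $F$ avoids the open bumps, and the curvature is nonpositive near $F$ and vanishes to infinite order on $F$. By Proposition~\ref{pr:structure} and~\eqref{eq:T2}, the even part of $G_{11}$ is $z^4+c(t)z^2+B(t)$ with $c\ge0$. Since $z^4$ and $z^2$ have positive covariance on $(-1,1)$, we get $\|G\|^2\ge\frac19-\frac1{25}$. Thus $\mu=16/225$ is admissible, and $16/225>64/11025$.
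\end{proof}

\subsection{An example with Euclidean target}

For $k\ge5$ a displacement can be small in $W^{2,2}$ and large in $W^{1,4}$. We start from a flat plate which lowers its energy by buckling. A small perturbation of $S$ forces a spike of this kind onto every buckling mode, and so suppresses buckling. A much smaller perturbation absorbs the stretching caused by the spike, and so restores buckling. The two perturbations are then alternated.

\begin{proof}[Proof of Theorem~\ref{th:examples}(iii)]
Let $\omega$ be the unit ball of $\R^k$. For functions on $\omega$, let $\nabla_0^2v$ be the trace free Hessian, and put
\[
\mathcal S(v)=|\Delta v|^2-|\nabla^2v|^2=(k-1)|\nabla^2v|^2-k|\nabla_0^2v|^2,\qquad\sigma_\varphi=\nabla^2\varphi-\Delta\varphi\,\Id.
\]
The field $\sigma_\varphi$ is divergence free. For $\varphi\in C_c^\infty$ and scalar or vector valued $v\in W^{2,2}$, integration by parts gives
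\begin{equation}\label{eq:parts}
\int\sigma_\varphi:\nabla v^T\nabla v=\int\varphi\,\mathcal S(v).
\end{equation}

\textbf{Step 1} (A buckling problem). Let $\rho>0$ be small, and put $\gamma=\rho^{k-1}$, $c_-=-\frac14e_1$ and $c_+=\frac12e_1$. For $0\le t<\rho$ let $p_t=te_k$. Let $\Sigma^t_\pm\subset\{x_k=t\}$ be the closed $(k-1)$-discs of radius $\rho$ with centres $c_\pm+p_t$. Let $I^t$ be the segment between these centres, and put $\Xi^t=\Sigma^t_-\cup I^t\cup\Sigma^t_+$. Define
\[
\Lambda^t_\pm(v)=\fint_{\Sigma^t_\pm}\big(v+\nabla v\cdot(p_t-x)\big),\qquad\Lambda^t=\Lambda^t_+-\Lambda^t_-.
\]
Then $\Lambda^t$ vanishes on affine functions, and $\Lambda^t(|x|^2)=-3/16$. The trace and Sobolev inequalities give $|\Lambda^t_\pm(v)|\le C\rho^{1-k/2}\|v\|_{W^{2,2}}$.

We have $\operatorname{div}\nabla_0^2v=(1-\frac1k)\nabla\Delta v$. Ne\v cas' inequality $\|\varphi-\fint\varphi\|\le C\|\nabla\varphi\|_{W^{-1,2}}$ therefore shows that $v$ differs from a function of the form $c|x|^2+\text{affine}$ by at most $C\|\nabla_0^2v\|$ in $W^{2,2}$. Hence
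\[
\int|\nabla^2v|^2\le C|\Lambda^t(v)|^2+C\rho^{2-k}\int|\nabla_0^2v|^2.
\]
Choose $\chi\in C_c^\infty(\omega\setminus\Xi^0;[0,1])$ with $|\omega\cap\{\chi\ne1\}|\le\rho^k$. Then $\chi\mathcal S(v)\le(k-1)(|\nabla^2v|^2-|\nabla_0^2v|^2)$. For small $\rho$ we conclude that
\begin{equation}\label{eq:stable}
\mathcal Q(v):=\int|\nabla^2v|^2-\frac{1+\gamma}{k-1}\int\chi\,\mathcal S(v)\ge\gamma\int|\nabla^2v|^2-|\Lambda^t(v)|^2.
\end{equation}
Let $v^*$ be smooth, affine on each ball $B_{2\rho}(c_\pm)$, and equal to $|x|^2$ outside the balls $B_{3\rho}(c_\pm)$, with $|\nabla^2v^*|\le C$. Then $\mathcal Q(v^*)\le-4k|\omega|\gamma+C\rho^k<0$ for small $\rho$. We fix such a $\rho$.

\textbf{Step 2} (Reduction to a perturbation statement). Put $\sigma=\frac{1+\gamma}{6(k-1)}\sigma_\chi$. Equip $\M=\R^k\times\R^4$ with the metric $|dx|^2+|dz|^2+12z_1^2\sigma_{ij}(x)\,dx_i\,dx_j$, where the last term is cut off away from $z=0$. Let $\mathcal O$ be an open neighbourhood of $\Xi^0$ with closure in $\omega\setminus\supp\chi$. We take for $S$ the graph $S_f$ of a smooth map $f:\overline\omega\to\R^4$ with support in $\overline{\mathcal O}$ and $\|f\|_{C^3}<\eps_0$. The constant $\eps_0$ is fixed in Step 4.

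The inclusion into $\R^{k+4}$ is a framed immersion, unique up to rigid motions, and $\overline\T=-\sigma$. Write $V=(V',v)$ and $w=(w',w'')$ in $\R^k\times\R^4$. In the coordinates $x$, a bending satisfies $\partial_jV=A(e_j,\partial_jf)$, and
\[
K=\nabla A,\qquad N(V)=\tfrac12\nabla V^T\nabla V,\qquad Lw=\sym(\nabla w'+\nabla f^T\nabla w'').
\]
Every bending has $LV=0$. Conversely, we complete a field $V$ with $LV=0$ to a bending by taking the normal block of $A$ to be zero. Put
\[
\mathcal E_h(f)=\frac{|S_f|}{h^4}\inf E_h-\int_{S_f}\big(\mathbb Q(\A)+|\sigma|^2\big),\qquad\mathcal J_f=\int_{S_f}\Big(\frac{|\nabla A|^2}{12}+|B-\sigma|^2-|\sigma|^2\Big).
\]
For fixed $h$, the function $\mathcal E_h$ is continuous on $C^3$. By Proposition~\ref{pr:structure} and Lemma~\ref{le:cross},
\[
\liminf_{h\to0}\mathcal E_h(f)\ge\inf\mathcal J_f.
\]
The infimum is over all bendings and all $B\in L^2$ for which $B-N(V)$ is a distributional limit of fields $Lw$. By Proposition~\ref{pr:recovery}, $\limsup\mathcal E_h(f)\le\mathcal J_f$ for every smooth bending and $B=N(V)+Lw$ with $w$ smooth.

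For $f=0$, $w=0$ and $V=(0;sv^*,0,0,0)$, identity~\eqref{eq:parts} gives $\mathcal J_0=\frac{s^2}6\mathcal Q(v^*)+O(s^4)$. After multiplying $v^*$ by a small constant, we may assume that $V^*=(0;v^*,0,0,0)$ has $\mathcal J_0<-2\alpha$ for some $\alpha>0$. Let $\ell_\pm$ be the affine function which agrees with $v^*$ on $B_{2\rho}(c_\pm)$.

Call $f$ \emph{soft} if there are smooth $V,w$ with $LV=0$ and $\mathcal J_f<-2\alpha$, such that $(f,V,w)=(0,V^*,0)$ in some slab $|x_k|<t_0$. Thus $f=0$ is soft. We prove the following.

\emph{Claim. Every $C^\infty$ neighbourhood of a soft map contains a map $f^\sharp$ which satisfies $\inf\mathcal J_{f^\sharp}\ge-\alpha$ and is a $C^\infty$ limit of soft maps.}

Given the claim, choose maps $f_j$ of the two kinds in turn, and numbers $h_j<1/j$, such that $\mathcal E_{h_j}(f_j)<-2\alpha$ for even $j$ and $\mathcal E_{h_j}(f_j)>-\frac32\alpha$ for odd $j$. Take each $f_{j+1}$ so close to $f_j$ that the earlier inequalities persist and $\|f_{j+1}-f_j\|_{C^{j+3}}<2^{-j-2}\eps_0$. The limit $f$ is smooth. It satisfies $\liminf\mathcal E_h(f)\le-2\alpha$ and $\limsup\mathcal E_h(f)\ge-\frac32\alpha$, which proves (iii).

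\textbf{Step 3} (Construction of $f^\sharp$). Let $f$ be soft. Choose distinct small numbers $t_1,\dots,t_4>0$, and disjoint open neighbourhoods $\mathcal O_a$ of $\Xi^{t_a}$ with closures in $\mathcal O\cap\{0<x_k<t_0\}$. From now on we do not sum over $a$. We use a large parameter $M$ and small positive parameters $r$, $\epsilon\le r^2$ and $\lambda$, chosen in this order.

Let $\Gamma_a=\overline B_r(p_{t_a})\cap\{x_1=0\}$. Let $O_a^\pm$ be the part in $\{\pm x_1>0\}$ of the open $\epsilon$-neighbourhood of $\Xi^{t_a}\cup\Gamma_a$. These two sets are connected, and $\Gamma_a$ lies in their common boundary. Choose smooth functions $\phi_a^\pm\ge0$ which vanish outside $O_a^\pm$ and have invertible Hessian almost everywhere in $O_a^\pm$. To obtain them, fill $O_a^\pm$ up to a null set with disjoint balls, and place a sufficiently small standard radial bump in each.

Let $\mathbf e_a$ be the standard basis of $\R^4$, and let $(1',2',3',4')=(2,3,4,2)$. Define
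\[
\delta=Mr^{k/2-2},\qquad n_a^-=\mathbf e_a,\qquad n_a^+=\mathbf e_a+\delta\,\mathbf e_{a'},\qquad f^\sharp=f+\lambda\sum_{a,\pm}\phi_a^\pm n_a^\pm.
\]
For every bending of $S_{f^\sharp}$, the function $v\cdot n_a^\pm$ is affine on $O_a^\pm$. This is the infinitesimal form of the Beez--Killing rigidity argument. Put $\mathsf P=\nabla^2\phi_a^\pm$ and $\mathsf H=\nabla^2(v\cdot n_a^\pm)$. Applying $\mathcal W$ to $LV=0$ on $O_a^\pm$ gives
\[
\mathsf P_{ps}\mathsf H_{rt}+\mathsf P_{rt}\mathsf H_{ps}-\mathsf P_{pt}\mathsf H_{rs}-\mathsf P_{rs}\mathsf H_{pt}=0.
\]
Contraction with $\mathsf P^{-1}$ yields $(k-2)\mathsf H+\tr(\mathsf P^{-1}\mathsf H)\mathsf P=0$. A second contraction shows that the trace vanishes, so $\mathsf H=0$ almost everywhere. Consequently $\Lambda_\pm^{t_a}(v\cdot n_a^\pm)=\fint_{\Gamma_a}v\cdot n_a^\pm$. Subtracting these two identities gives
\begin{equation}\label{eq:lever}
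\Lambda^{t_a}(v_a)=\delta\fint_{\Gamma_a}v_{a'}-\delta\,\Lambda_+^{t_a}(v_{a'}).
\end{equation}

\textbf{Step 4} (Lower bound for $f^\sharp$). Fix $M$. We show that $\inf\mathcal J_{f^\sharp}\ge-\alpha$ for all small $r$, uniformly in the later choices as long as $\|f^\sharp\|_{C^3}<\eps_0$. Otherwise there is a sequence $r\to0$ with admissible triples $(V,A,B)$ for which $\mathcal J_{f^\sharp}<-\alpha$. Then $\nabla A$ and $B$ are bounded in $L^2$.

Outside $\supp f^\sharp$ we have $Lw=\sym\nabla w'$, and $\nabla V'$ is locally constant there. Hence~\eqref{eq:parts} gives
\begin{equation}\label{eq:gauss}
2\int B:\sigma_\varphi=\int\varphi\,\mathcal S(v)\qquad\text{for }\varphi\in C_c^\infty(\omega\setminus\supp f^\sharp).
\end{equation}
Keep $B$ fixed, and subtract an infinitesimal rigid motion so that $V$ and $A$ have mean zero on $\omega$. This changes neither $\nabla A$ nor~\eqref{eq:gauss}, and now $v$ is bounded in $W^{2,2}$. Differentiate $\partial_jV=A(e_j,\partial_jf^\sharp)$. Since $A$ is skew, Poincar\'e's inequality gives
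\[
\int|\nabla^2v|^2\le(\tfrac12+C\eps_0)\int_{S_{f^\sharp}}|\nabla A|^2,
\]
with $C$ depending only on $k$. Fix $\eps_0$ with $(1-\gamma)(1+2C\eps_0)\le1$. Then~\eqref{eq:gauss} with $\varphi=\chi$ and~\eqref{eq:stable} yield
\begin{equation}\label{eq:Jlower}
6\mathcal J_{f^\sharp}\ge\sum_a\mathcal Q(v_a)-\gamma\int|\nabla^2v|^2\ge-\sum_a|\Lambda^{t_a}(v_a)|^2.
\end{equation}

Fix $a$ and put $\hat v_r(y)=r^{k/2-2}v(p_{t_a}+ry)$. By Sobolev's inequality and scaling, $\hat v_r$, $\nabla\hat v_r$ and $\nabla^2\hat v_r$ are bounded in $L^{2k/(k-4)}$, $L^{2k/(k-2)}$ and $L^2$, respectively. A subsequence converges weakly in $W^{2,2}_{\rm loc}(\R^k)$ to a map $\hat v$ with the same bounds.

Let $\hat\Gamma=\overline B_1\cap\{y_1=0\}$, and let $\varphi$ be a test function whose support avoids $\hat\Gamma\cup\R e_1$. Since $\epsilon\le r^2$, the function $\varphi((x-p_{t_a})/r)$ is allowed in~\eqref{eq:gauss} for small $r$. By~\eqref{eq:parts} and the Cauchy--Schwarz inequality,
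\[
\Big|\int\sigma_\varphi:\nabla\hat v_r^T\nabla\hat v_r\Big|\le C_\varphi\,r^{k/2-2}\|B\|\to0.
\]
Hence $\mathcal S(\hat v)=0$ almost everywhere outside $\hat\Gamma\cup\R e_1$, which is a null set. By~\eqref{eq:parts} again, $\int\sigma_\varphi:\nabla\hat v^T\nabla\hat v=0$ for all $\varphi\in C_c^\infty(\R^k)$. This extends to $\varphi=(1+|y|^2)^{-1/2}$, because the Hessians of its cut-offs converge in $L^{k/2}$. For this function
\[
\sigma_\varphi=(k-1)\varphi^3\Id+3\varphi^5(y\otimes y-|y|^2\Id)\ge(k-4)\varphi^3\Id.
\]
Therefore $\nabla\hat v=0$, and so $\hat v=0$. It follows that $\delta\fint_{\Gamma_a}v=M\fint_{\hat\Gamma}\hat v_r\to0$. Since also $\delta\to0$, identity~\eqref{eq:lever} gives $\Lambda^{t_a}(v_a)\to0$. This contradicts~\eqref{eq:Jlower} and $\mathcal J_{f^\sharp}<-\alpha$.

\textbf{Step 5} (Approximation of $f^\sharp$ by soft maps). Let $V,w$ be the fields which show that $f$ is soft. Let $\theta\in C_c^\infty(B_{3r}(p_{t_1}))$ equal $1$ on $B_{2r}(p_{t_1})$, with $\|\theta\|_{W^{2,2}}\le Cr^{k/2-2}$. Let $\vartheta$ be smooth, equal to $1$ near $I^{t_1}$, and supported in the $r$-neighbourhood of $I^{t_1}$. The segment has codimension at least four, so a logarithmic cut-off makes $\|\vartheta\|_{W^{2,2}}$ arbitrarily small for fixed $r$. Define $b_1,b_2\in C_c^\infty(\mathcal O_1)$ by
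\[
b_1=\theta(\ell_--v^*)+(1-\theta)\vartheta(\ell_\pm-v^*)\ \text{ on }\{\pm x_1\ge0\},\qquad b_2=\delta^{-1}\theta(\ell_+-\ell_-).
\]
The function $b_1$ is smooth because $(1-\theta)\vartheta$ vanishes near $\{x_1=0\}$. We have $\|b_2\|_{W^{2,2}}\le C/M$. Thus $b_1$ and $b_2$ are as small in $W^{2,2}$ as we wish if we choose first $M$, then $r$ (also small enough for Step 4), and then $\vartheta$.

Put $\check v=v+(b_1,b_2,0,0)$. For small $\epsilon$ we have $\check v\cdot n_1^\pm=\ell_\pm$ on $O_1^\pm$. For $a\ge2$ we have $\check v\cdot n_a^\pm=0$ on $O_a^\pm$. Let $\zeta\in C_c^\infty(\mathcal O_1)$ equal $1$ near the supports of $b_1$ and $b_2$. For $\mu>0$ set
\begin{gather*}
\check f=f^\sharp+\mu\,(0,0,b_1,b_2),\qquad\check V=\Big(V'-\lambda\sum_\pm\phi_1^\pm\nabla\ell_\pm;\ \check v\Big),\\
\check w=w-\mu^{-1}\zeta\,\big(0;\ 0,\ 0,\ v^*+\tfrac12b_1,\ \tfrac12b_2\big).
\end{gather*}
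On $S_{\check f}$ we have $L\check V=0$, by the preceding identities and because $\check v_3=\check v_4=0$ in $\mathcal O_1$. In $\mathcal O_1$,
\[
L\check w=-\sym\big(\nabla b_1\otimes\nabla(v^*+\tfrac12b_1)\big)-\tfrac12\nabla b_2\otimes\nabla b_2.
\]
Hence $N(\check V)+L\check w=N(V^*)+O(\lambda^2)$ there. Outside $\mathcal O_1$ this tensor is unchanged. As $(\lambda,\mu)\to0$, the value $\mathcal J_{\check f}$ therefore tends to
\[
\mathcal J_f+\frac16\int_{\mathcal O_1}\big(|\nabla^2\check v|^2-|\nabla^2v^*|^2\big).
\]
This is less than $-2\alpha$ if $b_1,b_2$ are small enough. All changes take place at a positive distance from $\{x_k=0\}$. So $\check f$ is soft for all small $\lambda,\mu>0$. Since $\check f\to f^\sharp$ as $\mu\to0$, and $f^\sharp\to f$ as $\lambda\to0$, the claim follows.
\end{proof}

\end{document}
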